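\documentclass[reprint,aps,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Normal heat conduction and dimensional crossovers in a momentum-conserving fluid: rigorous bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations of multiparticle collision dynamics indicate that a momentum-conserving fluid conducts heat normally in three dimensions and abnormally in thin boxes. Here we prove both statements for the Green-Kubo conductivity $\kappa$ and determine which boxes are thin. The result holds at every density, collision time and nontrivial rotation angle, with no molecular-chaos or mode-coupling assumption. In a box of $L\times W\times H$ cells, with $L\ge W\ge H$ and a time cutoff of order $L$, the conductivity stays bounded if and only if $(\ln L)/H$ and $L/(WH)^2$ do. In particular, the bulk conductivity is bounded above and below. In a square tube $\kappa$ lies between constant multiples of $1+(L/W^4)^{1/4}$ and $1+(L/W^4)^{1/2}$, so the crossover length is of order $W^4$ and is not fixed by the aspect ratio. In a slab $\kappa$ also diverges, but only beyond lengths exponential in the thickness.
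\end{abstract}

\maketitle

\textit{\textbf{Introduction.}} Heat conduction is called normal when the coefficient $\kappa$ in Fourier's law,
\begin{equation}
j=-\kappa\nabla T,
\end{equation}
stays finite as the sample grows. In momentum-conserving systems this depends on the dimension~\cite{LLP,Dhar}. Hydrodynamic theories predict $\kappa\sim L^{1/3}$ for a generic one-dimensional (1D) system of length $L$~\cite{NR,vB,Spohn}, a logarithmic type of divergence in two dimensions (2D), and a finite value in three (3D).

For 3D lattices, a finite conductivity and a crossover to 1D behavior were observed in Refs.~\cite{SD,WHH}. Luo, Huang and Lepri~\cite{LHL} found the same in a fluid with multiparticle collision (MPC) dynamics~\cite{MK,GIKW}, and described the crossover in terms of the aspect ratio of the box. Later simulations explored its dependence on the collision time~\cite{LL} and found a crossover from 3D to 2D~\cite{LWG}. An earlier mode-coupling calculation by Nishino~\cite{Nishino} predicts $\kappa\sim[L/(WH)^2]^{1/3}$ in a tube of section $W\times H$, and $\kappa\sim[(\ln L)/H]^{1/2}$ in a slab of thickness $H$. All these results are numerical or approximate.

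The closest rigorous results known to us concern lattice models. They include a solvable harmonic crystal with noise~\cite{BBO}, and lattice gases whose transport coefficients are finite in 3D~\cite{LY,EMY} and diverge in lower dimensions~\cite{LQSY,LRY}. In those gases the random hopping spreads the conserved quantities on its own, and the proofs build on this. The MPC noise has no such effect. It moves no particle, conserves momentum and energy in every cell, and does nothing to a particle that is alone in its cell. Two questions therefore remain. Is the conductivity of the MPC fluid really bounded in 3D? For which shapes of the box does it diverge?

In this work we answer both questions for the Green-Kubo conductivity. The main step is an inequality that combines collisions with free streaming, in the spirit of hypocoercivity~\cite{Villani}, and is uniform in the volume. For the lower bound we combine it with the resolvent method and quadratic trial functions of Refs.~\cite{LQSY,LRY}; see also Ref.~\cite{Doyon}.

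\textit{\textbf{The 3D fluid model.}} We take the particle mass, $k_BT$ and the cell size as units. The periodic box has integer sides $L\ge W\ge H\ge1$ along $x,y,z$, and volume $V=LWH$. One time step has two parts. First the particles stream, $\mathbf r_i\to\mathbf r_i+\tau\mathbf v_i$. Then, independently in each cell, the velocities relative to the center-of-mass velocity are rotated by $\pm\theta$ about a uniformly random axis. The grid may be fixed, as in Ref.~\cite{LHL}, or shifted at random before each collision, as in Refs.~\cite{IK,LWG}.

We use the grand-canonical equilibrium state. The points $q=(\mathbf r,\mathbf v)$ then form a Poisson process of intensity $dq=\rho M(\mathbf v)\,d^3r\,d^3v$, where $M$ is the standard Maxwellian. The parameters of Ref.~\cite{LHL} are $\rho=0.088$, $\tau=1$ and $\theta=\pi/2$ in these units. The heat current is
\begin{equation}
J=\sum_i g(\mathbf v_i),\qquad g(\mathbf v)=\tfrac12v_x(v^2-5).
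\end{equation}
At zero total momentum it equals the current used in Refs.~\cite{LHL,LWG}. We cut the Green-Kubo sum off exponentially after $t\ge1$ steps:
\begin{equation}
\kappa=\frac{\tau}{V}\Big[\tfrac12\langle J^2\rangle+\sum_{s\ge1}\lambda^s\langle J(0)J(s)\rangle\Big],\quad \lambda=\frac{t}{t+1}.
\end{equation}
Below, $c$ and $C$ are positive constants that may change from line to line. They depend only on $\rho,\tau,\theta$, never on $L,W,H,t$.

\textit{\textbf{Analytical results.}} The behavior of $\kappa$ is governed by the single number
\begin{equation}\label{Gamma}
\Gamma=1+\frac{\ln t}{H}+\frac{\sqrt t}{WH}+\frac{t}{V}.
\end{equation}

\textit{Theorem.} Let $\rho>0$, $\tau>0$ and $0<\theta<2\pi$. For every box and every $t\ge1$,
\begin{equation}\label{main}
c\,(1+\ln\Gamma)\le\kappa\le C\,\Gamma .
\end{equation}
If $W=H$, then also $\kappa\ge c\sqrt\Gamma$.

Thus $\kappa$ is bounded along a sequence of boxes and times exactly when $\Gamma$ is. To compare with simulations we take $t$ to be a fixed multiple of $L$, as in Ref.~\cite{LHL}. The term $t/V$ is then bounded, and three cases stand out.

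In a cube, $c\le\kappa\le C$ for all $L$. The same bounds hold for all $t$ if the box is sent to infinity in all directions first.

In a square tube, $W=H$,
\begin{equation}\label{tube}
c\Big[1+\Big(\frac{L}{W^4}\Big)^{1/4}\Big]\le\kappa\le C\Big[1+\Big(\frac{L}{W^4}\Big)^{1/2}\Big].
\end{equation}
Every tube is therefore eventually abnormal, and the crossover length is of order $W^4$. For example, boxes with $W=\sqrt L$ have a vanishing aspect ratio and a bounded conductivity.

In a slab, $W=L$,
\begin{equation}\label{slab}
c\,\ln\Big(2+\frac{\ln L}{H}\Big)\le\kappa\le C\Big(1+\frac{\ln L}{H}\Big),
\end{equation}
so the crossover occurs when $\ln L$ is of order $H$.

We now prove the theorem.

\textit{\textbf{Reduction to a static inequality.}} We work in the space of observables that are square integrable in equilibrium. Streaming is a unitary operator $U$ with $UJ=J$. Collisions give a self-adjoint contraction $\cC$, and one step is $U\cC$.

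For a given grid, let $\Pi_\Delta$ be the average over all rotations in the cell $\Delta$, and let $\Pi=\prod_\Delta\Pi_\Delta$. These are commuting orthogonal projections. Put
\begin{equation}
\cD(f)=\overline{\|(1-\Pi)f\|^2},
\end{equation}
where the bar is the average over the grid shift, if there is one. In the spin-$l$ representation, a rotation by $\pm\theta$ averaged over its axis is the number
\begin{equation}\label{char}
c_l(\theta)=\frac{\sin[(2l+1)\theta/2]}{(2l+1)\sin(\theta/2)}.
\end{equation}
Since $\sup_{l\ge1}|c_l|<1$, we have $\|f\|^2-\|\cC f\|^2\ge c\,\cD(f)$. Also $\|(1-\cC)f\|^2\le4\cD(f)$.

Let $u=(1-\lambda U\cC)^{-1}J$ and $K=V\kappa/\tau$. Then
\begin{equation}\label{K}
K=\langle J,u\rangle-\tfrac12\|J\|^2=\tfrac12\big(\|u\|^2-\lambda^2\|\cC u\|^2\big).
\end{equation}
Hence $\|u\|^2/t+\cD(u)\le CK$, and so $\|(1-\lambda\cC)u\|^2\le CK$. Because $UJ=J$, we have $\|J\|^2=\langle J,(1-\lambda\cC)u\rangle$, which gives $\|J\|^2\le CK$. As $\|J\|^2=5\rho V/2$, this proves $\kappa\ge c$.

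Finally, $(1-U)u=J-U(1-\lambda\cC)u$. Therefore
\begin{equation}\label{EK}
\cE(u)\le CK,\quad
\cE(f)\equiv\frac{\|f\|^2}{t}+\|(1-U)f\|^2+\cD(f).
\end{equation}
It remains to find out what $\cE(f)$ controls for an arbitrary observable $f$. From now on we fix a grid for which $\|(1-\Pi)f\|^2\le\cD(f)$.

\textit{\textbf{Expansion in particle number.}} For a configuration $X$, let $\partial_qf(X)=f(X+q)-f(X)$. The kernel of $f$ is the function of finite sets $\xi=\{q_1,\dots,q_n\}$ given by $\varphi(\xi)=\langle\partial_{q_1}\cdots\partial_{q_n}f\rangle$. The Fock representation of the Poisson process~\cite{LP} states that $f\mapsto\varphi$ is unitary:
\begin{equation}
\|f\|^2=\sum_{n\ge0}\int_n d\xi\,|\varphi|^2,\quad \int_nd\xi\equiv\frac1{n!}\int dq_1\cdots dq_n .
\end{equation}
The operator $U$ acts on $\varphi$ by streaming its arguments. The final estimates are continuous in $f$, so we may assume that $\varphi$ vanishes on large sets. We allow complex $f$.

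At level $n$ we write the kernel as $\varphi(\xi+q)$ with $|\xi|=n-1$. We call $q$ the active particle and the points of $\xi$ the spectators.

A spectator that moves along with the active particle stays near it for a long time. We discount such configurations by a weight. Let $|\cdot|_\Lambda$ be the maximum-norm distance to the origin in the periodic box, and define
\begin{align}
N(\mathbf v)&=\#\{s\in\mathbb Z:\ 0\le s<\sqrt t,\ |s\tau\mathbf v|_\Lambda\le2\},\nonumber\\
w(\mathbf v;\xi)&=\Big[1+\Gamma^{-1}\sum_{j\in\xi}N(\mathbf v-\mathbf v_j)^2\Big]^{-1}.
\end{align}

Suppose that $\mathbf v$ has a density at most $Ce^{-|\mathbf v-\mathbf m|^2/4}$, for some $\mathbf m$. For $s\ge1$, the condition $|s\tau\mathbf v|_\Lambda\le2$ confines the component along a side $\ell$ to intervals of length $4/s\tau$, spaced by $\ell/s\tau$. Its probability is thus at most $C\pi_s$, where
\begin{equation}\label{pis}
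\pi_s=\prod_{\ell=L,W,H}\Big(\frac1s+\frac1\ell\Big),\qquad \sum_{1\le s\le\sqrt t}s\,\pi_s\le C\Gamma .
\end{equation}
Moreover $N^2\le2\sum(s+1)$, the sum running over the $s$ counted by $N$. Hence the mean of $N^2$ is at most $C\Gamma$, uniformly in $\mathbf m$. In particular, at level $n$ and for any fixed polynomial $P$,
\begin{equation}\label{winv}
\int\frac{|P(\mathbf v)|^2M(\mathbf v)}{w(\mathbf v;\xi)}\,d^3v\le C_P\,n .
\end{equation}

Set $\|\psi\|_n^2=\int_{n-1}d\xi\int dq\,w\,|\psi(\xi,q)|^2$. Let $\chi$ be the indicator that $|\mathbf r-\mathbf r_j|_\Lambda\le1$ for some spectator $j$. The two quantities that we shall bound are
\begin{equation}
A_n=\min_p\|\varphi-p\|_n^2,\qquad B_n=\|\chi\varphi\|_n^2 .
\end{equation}
Here $p$ runs over combinations of $1,\mathbf v,v^2$ with coefficients depending on $(\xi,\mathbf r)$. Thus $A_n$ measures the distance from the collision invariants, and $B_n$ measures the part of $\varphi$ on close pairs.

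We shall only use collisions in cells that hold exactly two particles. Fix the content of $\Delta$ to be $q,q'$. As a function of the particles outside $\Delta$, the observable $f$ then has the kernel
\begin{equation}\label{F}
F(\xi;q,q')=\sum_{\zeta\subset\{q,q'\}}\int_\Delta d\eta\,(-1)^{|\eta|}\varphi(\xi+\zeta+\eta),
\end{equation}
where $\eta$ runs over all finite sets in $\Delta$. This is immediate for $f=e^{-\int h\,dq}\prod_i[1+h(q_i)]$, whose kernel is $\prod_{q\in\xi}h(q)$, and such functions span a dense subspace. With $\xi$ restricted to lie outside $\Delta$ in the first line, define
\begin{align}
D_n&=\sum_\Delta\int_{n-1}\!d\xi\iint_\Delta dq\,dq'\,|(1-\Pi_\Delta)F|^2,\\
E_n&=D_n+\int_{n-1}\!d\xi\int dq\,\Big(\frac{|\varphi|^2}{t}+|(1-U)\varphi|^2\Big).\nonumber
\end{align}
We claim that
\begin{equation}\label{En}
E_n\le Cn\,\cE(f).
\end{equation}
Only $D_n$ needs an argument. The cells are independent, so $f$ is an orthogonal sum of terms $f_I$, each depending on a set $I$ of cells and having zero mean in each of them. Every $\Pi_\Delta$ preserves this decomposition, and fixes $f_I$ if $\Delta\notin I$. Only the part $f'=\sum_{|I|\le n}f_I$ contributes to $D_n$. Hence
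\[
D_n\le2e^\rho\sum_\Delta\|(1-\Pi_\Delta)f'\|^2\le2e^\rho n\|(1-\Pi)f\|^2 .
\]

\textit{\textbf{Normal conduction.}} The upper bound rests on two lemmas. Collisions bound $A_n$ in terms of the $B$'s. Streaming bounds $B_n$ by an arbitrarily small multiple of $A_n$.

\textit{Lemma 1.} For all $n\ge1$,
\begin{equation}\label{L1}
A_n\le B_n+CD_n+Cn\sum_{m\ge1}2^{-m}B_{n+m}.
\end{equation}

\textit{Proof.} Fix $\Delta$ and a set $\xi$ outside it. On $\Delta\times\mathbb R^3$, subtract from $\varphi(\xi+q)$ its orthogonal projection on the functions $a(\mathbf r)+\mathbf b\cdot\mathbf v+b'v^2$. Call the remainder $h(q)$, and let $G=h(q)+h(q')$.

We first show that
\begin{equation}\label{gap}
\langle G,(1-\Pi_\Delta)G\rangle\ge c\|h\|^2 .
\end{equation}
Let $\mathcal K$ be the one-particle operator that averages over the outgoing velocity after isotropic scattering off a Maxwellian partner. Its eigenfunctions are the Burnett polynomials, and its eigenvalues are $2\int_0^1s^{2j+l+1}P_l(s)\,ds$ for $j,l\ge0$, with $P_l$ the Legendre polynomials~\cite{Maxwell}. They equal $1$ on constants and $1/2$ on $\mathbf v$ and $v^2-3$. All the others have modulus at most $2/5$.

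Write $h=\bar h+h'$, where $\bar h$ is the spatial average. Then $\bar h$ is orthogonal to $1,\mathbf v,v^2$, and $h'$ has zero velocity average. With normalized measures, $\|G\|^2=2\|h\|^2$ and
\[
\langle G,\Pi_\Delta G\rangle=4\langle\bar h,\mathcal K\bar h\rangle+2\langle h',\mathcal Kh'\rangle\le\tfrac85\|h\|^2,
\]
which proves Eq.~(\ref{gap}).

Let $\cR$ be the average over quarter turns of the pair about a random axis. By Eq.~(\ref{char}), $1-\cR$ lies between $2/3$ and $4/3$ times $1-\Pi_\Delta$. By Eq.~(\ref{F}), $F=G+R_0+R_1$ up to collision invariants. Here $R_0=\varphi(\xi+q+q')$, and $R_1$ collects the terms in which neither $\zeta$ nor $\eta$ is empty. Pairing with $(1-\cR)G$ gives
\begin{align}\label{pair}
c\|h\|^2\le{}&C\|h\|\big(\|(1-\Pi_\Delta)F\|+\|R_1\|\big)\nonumber\\
&+2|\langle h(q),(1-\cR)R_0\rangle| .
\end{align}

Consider the last term. Let $O$ be the identity or a quarter turn, and let $q_*,q_*'$ be the outgoing particles. Then
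\[
\mathbf v_*'=\tfrac12(1-O)\mathbf v+\tfrac12(1+O)\mathbf v',\quad \mathbf v_*'-\mathbf v_*=O(\mathbf v'-\mathbf v).
\]
At fixed $\mathbf v$ and $O$, both vectors are Gaussian with covariance between $1/2$ and $1$. So the average of $1/w(\mathbf v_*';\xi+q_*)$ over $\mathbf v'$ is at most $Cn$, uniformly in $\mathbf v$. Since $O$ preserves $dq\,dq'$, the Cauchy-Schwarz inequality gives
\[
|\langle h,(1-\cR)R_0\rangle|^2\le Cn\|h\|^2\!\iint_\Delta\! w(\mathbf v';\xi+q)|R_0|^2dq\,dq'.
\]
Integrated over $\xi$ and summed over $\Delta$, the last integral is at most $B_{n+1}$.

In a term of $R_1$ with $|\eta|=m$, take one point of $\eta$ as active. By Cauchy-Schwarz and Eq.~(\ref{winv}), the square of this term is at most $C(n+m)\rho^m/(m!)^2$ times the integral of $w|\varphi|^2$ over the $m$ ordered points. Now integrate over $q,q',\xi$ and sum over $\Delta$. The active particle determines $\Delta$. The $m$ or $m+1$ spectators inside $\Delta$ force $\chi=1$, and they can be ordered in at most $(m+1)!$ ways. The result is at most
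\[
C(n+m)(m+1)\frac{\rho^m}{m!}\,(B_{n+m}+B_{n+m+1}).
\]
A further Cauchy-Schwarz inequality in $m$, with weights $2^m$, gives
\begin{equation}\label{R1}
\sum_\Delta\int_{n-1}d\xi\,\|R_1\|^2\le Cn\sum_{m\ge1}2^{-m}B_{n+m}.
\end{equation}

Equation~(\ref{pair}) now bounds $\sum_\Delta\int d\xi\,\|h\|^2$ by the last two terms of Eq.~(\ref{L1}). In the definition of $A_n$, choose $p=\varphi-h$ when the cell of $q$ holds no spectator, and $p=0$ otherwise. In the second case $\chi=1$, so this part contributes at most $B_n$. $\square$

\textit{Lemma 2.} For all $n\ge1$ and $0<\epsilon<1$,
\begin{equation}\label{L2}
B_n\le\epsilon A_n+C\epsilon^{-2}n^5\,\Gamma E_n .
\end{equation}

\textit{Proof.} Since $B_1=0$, let $n\ge2$. The weight depends only on velocities, so it commutes with $U$ and with the Fourier transform in all positions. Let $\mathbf k$ be the wave vector of the active particle, and $\tilde k=\min(k,1)$. Fix all wave vectors and the spectator velocities. The transformed kernel is then a function $h(\mathbf v)$, and $U$ multiplies it by $e^{i(\vartheta+\tau\mathbf k\cdot\mathbf v)}$ with a constant $\vartheta$. Let $p$ be the projection of $h$ on the span of $1,\mathbf v,v^2$ in $L^2(wM)$.

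For $\mathbf k\ne0$, let $Z$ be the set of velocities where
\[
w\ge c_0/n\quad\text{and}\quad|1-e^{i(\vartheta+\tau\mathbf k\cdot\mathbf v)}|\ge c_0\tilde k .
\]
Its complement has Maxwellian measure at most $Cc_0$. For the first condition this follows from Eq.~(\ref{winv}), and for the second from the fact that $\mathbf k\cdot\mathbf v$ is Gaussian with variance $k^2$. The $L^2(M)$ and $L^4(M)$ norms are equivalent on the five-dimensional space containing $p$. For a small fixed $c_0$ we therefore have $\int|p|^2M\le2\int_Z|p|^2M$. Writing $p=h-(h-p)$ on $Z$, we obtain
\[
\int w|h|^2M\le\frac{C}{\tilde k^2}\int|(1-U)h|^2M+Cn\int w|h-p|^2M .
\]

Let $\beta_n(\mathbf k)$ be the squared norm $\|\cdot\|_n^2$ of the Fourier component $\mathbf k$ of $\varphi$. Let $A(\mathbf k)$ and $E(\mathbf k)$ be its contributions to $A_n$ and $E_n-D_n$. We also have the trivial bound $\beta_n(\mathbf k)\le tE(\mathbf k)$. Together these give
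\begin{equation}\label{beta}
\beta_n(\mathbf k)\le\frac{C\,E(\mathbf k)}{t^{-1}+\tilde k^2}+Cn\,A(\mathbf k),
\end{equation}
and the last term can be dropped at $\mathbf k=0$.

We need two counting estimates. For $0<\delta\le1$,
\begin{equation}\label{count}
\#\{\mathbf k:0<k\le\delta\}\le C\delta V,\quad \sum_{k\le1}\frac1{t^{-1}+k^2}\le C\Gamma V .
\end{equation}
The first holds because a nonzero mode with $k\le\delta$ exists only if $\delta L\ge2\pi$. For the second, bound $(t^{-1}+k^2)^{-1}$ by $C\sum s$ over the integers $1\le s\le\min(\sqrt t,1/k)$. At most $V\pi_s$ modes have $k\le1/s$, so Eq.~(\ref{pis}) applies.

Split $\varphi=\varphi^<+\varphi^>$ according to whether $k\le\delta$ or $k>\delta$. A single Fourier component has a modulus independent of $\mathbf r$, and $\int\chi\,d^3r\le8n$. By Eqs.~(\ref{beta}) and (\ref{count}),
\begin{align}
\|\chi\varphi^<\|_n^2&\le\frac{8n}{V}\Big[\sum_{k\le\delta}\beta_n(\mathbf k)^{1/2}\Big]^2\nonumber\\
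&\le Cn\Gamma E_n+Cn^2\delta A_n .\label{low}
\end{align}

For $\psi=\varphi^>$ we average over the free motion. Fix all velocities, and let the norms refer to positions only. Put $\mathcal N=\sum_{j\in\xi}N(\mathbf v-\mathbf v_j)\ge1$ and $s_0=\lceil\mathcal N/\delta\rceil$. With $\chi_s=U^s\chi$,
\[
\|\chi\psi\|=\|\chi_sU^s\psi\|\le\|\chi_s\psi\|+s\|(1-U)\psi\| .
\]
If $s_0\le\sqrt t$, then $\sum_{0\le s<s_0}\chi_s\le\mathcal N$. Indeed, any two encounters with spectator $j$ are separated by a time counted in $N(\mathbf v-\mathbf v_j)$. Averaging the square over these $s$ gives
\[
\|\chi\psi\|^2\le2\delta\|\psi\|^2+2s_0^2\|(1-U)\psi\|^2 .
\]
If $s_0>\sqrt t$, we simply use $\|\chi\psi\|^2\le s_0^2\|\psi\|^2/t$.

The definition of $w$ ensures that $ws_0^2\le4n\Gamma/\delta^2$. Also $\|\varphi^>\|_n^2\le CE_n/\delta^2+CnA_n$ by Eq.~(\ref{beta}). Multiplying by $w$ and integrating over the velocities, we get
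\[
\|\chi\varphi^>\|_n^2\le Cn\delta A_n+Cn\delta^{-2}\Gamma E_n .
\]
Adding Eq.~(\ref{low}) and choosing $\delta=c\epsilon/n^2$ proves the lemma. $\square$

The two lemmas close the hierarchy. Use Lemma 2 with $\epsilon/n$ in place of $\epsilon$, and insert Lemma 1:
\[
B_n\le\epsilon B_n+C\epsilon\sum_{m\ge1}2^{-m}B_{n+m}+C\epsilon^{-2}n^7\Gamma E_n .
\]
Fix $\nu\ge0$, multiply by $n^{-\nu-7}$ and sum over $n$. All sums are finite, and $(n+m)/n\le1+m$. For $\epsilon$ small enough, depending on $\nu$, the $B$ terms on the right are absorbed on the left. Using Lemma 1 once more,
\begin{equation}\label{closed}
\sum_n\frac{A_n+B_n}{n^{\nu+8}}\le C_\nu\Gamma\sum_n\frac{E_n}{n^\nu}.
\end{equation}
With $\nu=3$ and Eq.~(\ref{En}), this yields
\begin{equation}\label{AB}
A_n+B_n\le Cn^{11}\,\Gamma\,\cE(f).
\end{equation}

At level one $w=1$, and $g$ is orthogonal to $1,\mathbf v,v^2$. Hence
\begin{equation}\label{static}
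|\langle J,f\rangle|^2=\Big|\int g\varphi\,dq\Big|^2\le CVA_1\le CV\Gamma\,\cE(f).
\end{equation}
For $f=u$, Eqs.~(\ref{K}) and (\ref{EK}) give $K^2\le CV\Gamma K$. This is the upper bound $\kappa\le C\Gamma$.

\textit{\textbf{Abnormal conduction.}} The lower bound uses long sound waves, and we need to control their damping mode by mode. Let $S=\{\mathbf k:0<k\le1/\Gamma\}$. Let $\Gamma_k\le\Gamma$ be the value of Eq.~(\ref{Gamma}) at the time $t_k=\min(t,k^{-2})$. For $b(\mathbf v)$ equal to $v^2/2$ or to a component of $\mathbf v$, define the kernel
\[
\varphi^{\mathbf k}(\xi)=V^{-1/2}\int dq_0\,e^{-i\mathbf k\cdot\mathbf r_0}\,b(\mathbf v_0)\,\varphi(\xi+q_0).
\]

\textit{Lemma 3.} For every $f$,
\begin{equation}\label{L3}
\sum_{\mathbf k\in S}\Big[\frac{A_1(\varphi^{\mathbf k})}{\Gamma_k}+k^2\beta_2(\mathbf k)\Big]\le C\,\cE(f).
\end{equation}

\textit{Proof.} Equations~(\ref{En}), (\ref{beta}) and (\ref{AB}), together with $k\le1/\Gamma$, give
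\begin{equation}\label{grad}
\sum_{\mathbf k\in S}(t^{-1}+k^2)\beta_n(\mathbf k)\le Cn^{12}\cE(f).
\end{equation}
This bounds the second term. For the first, note that $A_1$ does not depend on the cutoff. We apply Eq.~(\ref{closed}) to $\varphi^{\mathbf k}$, with cutoff $t_k$ and $\nu=16$. It then suffices to prove
\begin{equation}\label{Ek}
\sum_{\mathbf k\in S}E_n(\varphi^{\mathbf k})\le Cn^{14}\cE(f),
\end{equation}
where each term is computed with its own cutoff $t_k$. We treat the three parts of $E_n$ in turn.

First, Cauchy-Schwarz and Eq.~(\ref{winv}) give $\int_n|\varphi^{\mathbf k}|^2d\xi\le Cn\beta_{n+1}(\mathbf k)$. The same holds if $b$ is replaced by any function bounded by a fixed polynomial. As $1/t_k\le t^{-1}+k^2$, Eq.~(\ref{grad}) bounds the part containing $1/t_k$.

Second, displaying the dependence on $b$,
\[
(1-U)\varphi^{\mathbf k}[b]=\big((1-U)\varphi\big)^{\mathbf k}[b]+U\varphi^{\mathbf k}\big[(e^{i\tau\mathbf k\cdot\mathbf v}-1)b\big].
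\]
By Bessel's inequality, the first term contributes at most $CnE_{n+1}$ after summing over $\mathbf k$. The second carries a factor $k$, so Eq.~(\ref{grad}) bounds it as before.

Third, insert $\varphi^{\mathbf k}$ in Eq.~(\ref{F}) and split the integral over $q_0$. When $q_0$ is outside $\Delta$ it is one more spectator, and Bessel's inequality gives $CnD_{n+1}$. When $q_0$ is inside $\Delta$, the term with $\zeta=\emptyset$ is removed by $1-\Pi_\Delta$. The other terms have the form of $R_1$, with $q_0$ as the active particle and with a prefactor $V^{-1/2}$. They carry an extra factor $m\,b(\mathbf v_0)$, which does not affect the proof of Eq.~(\ref{R1}). For each $\mathbf k$ they thus contribute at most $(Cn/V)\sum_m2^{-m}B_{n+m}$. By Eq.~(\ref{count}), $|S|\le CV/\Gamma$. Equation~(\ref{AB}) then bounds their total by $Cn^{12}\cE(f)$. This proves Eq.~(\ref{Ek}). $\square$

We now build a trial function. Sums over $\mathbf k$ run over $S\cup\{0\}$. Let $\mathbf e=\mathbf k/k$, with $\mathbf e$ along $x$ at $\mathbf k=0$, and let $\Phi_{\mathbf k}\ge0$ be even in $\mathbf k$. Take the observable $f$ whose only nonzero kernels are
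\begin{align}
\psi(q)&=\frac1V\sum_{\mathbf k}\Phi_{\mathbf k}e_x(\mathbf e\cdot\mathbf v)\frac{v^2}2,\\
\psi(q+q')&=\frac1V\sum_{\mathbf k}\Phi_{\mathbf k}e_x\,e^{i\mathbf k\cdot(\mathbf r-\mathbf r')}(\mathbf e\cdot\mathbf v)\frac{v'^2}2+(q\leftrightarrow q').\nonumber
\end{align}
This is a sum of products of a longitudinal momentum mode and a centered energy mode. The one-point kernel comes from the terms in which both factors involve the same particle. Direct integration gives
\begin{equation}\label{overlap}
\langle J,f\rangle=\tfrac52\rho\sum_{\mathbf k}\Phi_{\mathbf k}e_x^2,\qquad\|f\|^2\le C\sum_{\mathbf k}\Phi_{\mathbf k}^2 .
\end{equation}
By the definition of $u$,
\begin{equation}\label{dual}
\langle J,f\rangle=\langle(1-\lambda\cC)u,U^{-1}f\rangle+\langle u,(1-U^{-1})f\rangle .
\end{equation}

To bound the first term, take any grid and obtain $f_0$ from $f$ by replacing each position by the corner of its cell. Then $f_0$ depends only on the cell momenta and energies, so collisions on this grid leave it unchanged. The one-point kernels of $U^{-1}f$ and $f_0$ agree. In the two-point kernels, mode $\mathbf k$ differs by $O(k\Phi_{\mathbf k}/V)$ times a polynomial in the speeds. Before symmetrization, these differences are mutually orthogonal, since they transform differently under integer translations of $\mathbf r$. Hence $\|U^{-1}f-f_0\|^2\le C\sum k^2\Phi_{\mathbf k}^2$ for every grid. Writing $1-\lambda\cC=(1-\lambda)+\lambda(1-\cC)$, we bound the first term of Eq.~(\ref{dual}) by
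\[
C\,\cE(u)^{1/2}\Big[\sum_{\mathbf k}(t^{-1}+k^2)\Phi_{\mathbf k}^2\Big]^{1/2}.
\]

In the second term, $1-U^{-1}$ removes the one-point kernel. It multiplies mode $\mathbf k$ of the two-point kernel by
\[
i\tau\mathbf k\cdot(\mathbf v-\mathbf v')+O(k^2|\mathbf v-\mathbf v'|^2).
\]
Let $\varphi$ now be the kernel of $u$. By Eq.~(\ref{winv}), the remainder contributes at most $C\sum_Sk^2\Phi_{\mathbf k}\beta_2(\mathbf k)^{1/2}$.

For the linear part, put $\sigma=(\mathbf e\cdot\mathbf v)^2-v^2/3$ and $g_{\mathbf e}=(\mathbf e\cdot\mathbf v)(v^2-5)/2$. Then
\begin{align*}
\mathbf e\cdot(\mathbf v-\mathbf v')\,(\mathbf e\cdot\mathbf v)\frac{v'^2}2={}&\sigma(\mathbf v)\frac{v'^2}2-(\mathbf e\cdot\mathbf v)g_{\mathbf e}(\mathbf v')\\
&+\frac{v^2v'^2}6-\frac52(\mathbf e\cdot\mathbf v)(\mathbf e\cdot\mathbf v').
\end{align*}
The last line is symmetric in the two particles, while the prefactor $i\tau k_x$ is odd in $\mathbf k$. It therefore cancels on symmetrization. What remains is
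\[
\frac{i\tau}V\sum_{\mathbf k\in S}k_x\Phi_{\mathbf k}e^{i\mathbf k\cdot(\mathbf r-\mathbf r')}\Big[\sigma(\mathbf v)\frac{v'^2}2+g_{\mathbf e}(\mathbf v)\,\mathbf e\cdot\mathbf v'\Big]
\]
plus its image under $q\leftrightarrow q'$. When this is paired with $\varphi$, the integral over $q'$ produces the kernels $\varphi^{\mathbf k}$. Both $\sigma$ and $g_{\mathbf e}$ are orthogonal to $1,\mathbf v,v^2$. The pairing is thus at most $C\sum_Sk\Phi_{\mathbf k}A_1(\varphi^{\mathbf k})^{1/2}$, summed over the four choices of $b$.

Lemma 3 and Eq.~(\ref{EK}) now give
\[
\langle J,f\rangle^2\le CK\sum_{\mathbf k}(t^{-1}+k^2\Gamma_k)\Phi_{\mathbf k}^2 .
\]
Choosing $\Phi_{\mathbf k}=e_x^2/(t^{-1}+k^2\Gamma_k)$ and using Eq.~(\ref{overlap}), we arrive at
\begin{equation}\label{lower}
\kappa\ge\frac cV\sum_{k\le1/\Gamma}\frac{e_x^4}{t^{-1}+k^2\Gamma_k}.
\end{equation}

It remains to evaluate this sum. Since $\kappa\ge c$ is known, we may assume that $\Gamma$ exceeds a large constant. Consider the modes along $x$ with $k\le\frac12(\Gamma t)^{-1/2}$. They occur in the sum because $\Gamma\le4t$. There are at least $c[1+L(\Gamma t)^{-1/2}]$ of them, and each term is at least $t/2$. Hence
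\begin{equation}\label{oneD}
\kappa\ge\frac c{\sqrt\Gamma}\Big(\frac{\sqrt t}{WH}+\frac tV\Big).
\end{equation}
For $W=H$ we have $(\ln t)/W\le C(1+\sqrt t/W^2)$. The bracket is then at least $c\Gamma$, which proves $\kappa\ge c\sqrt\Gamma$. The same conclusion holds in any box where the bracket is at least $(\ln t)/H$.

In the remaining case, $\Gamma\le1+2(\ln t)/H$ and $W>\sqrt t/\ln t$, and $t$ is large. We keep the modes with $k_z=0$, $|k_y|\le|k_x|$ and $t^{-1/4}\le k\le1/\Gamma$. Their spacing is much smaller than $t^{-1/4}$, and their denominators are at most $Ck^2[1+\ln(1/k)/H]$. Comparing the sum with an integral over $s=\ln(1/k)$,
\[
\kappa\ge c\int_{\ln\Gamma}^{(\ln t)/4}\frac{ds}{H+s}\ge c\ln\frac{\Gamma}{8(1+\ln\Gamma)}\ge c\ln\Gamma .
\]
This completes the proof of the theorem.

\textit{\textbf{Summary and discussion.}} We have proved that the Green-Kubo conductivity of the MPC fluid is bounded in 3D and diverges in every tube and slab. We have also found a necessary and sufficient condition on the box for it to stay bounded. For this conductivity, the normal and abnormal regimes seen in Refs.~\cite{LHL,LL,LWG} thus follow from the microscopic dynamics. The control parameters are $L/(WH)^2$ and $(\ln L)/H$, the variables that appear in Nishino's mode-coupling formulas~\cite{Nishino}, and not the aspect ratio. Because the theorem holds for every $\tau$, the normal behavior observed in thin slabs at large $\tau$~\cite{LWG} must end at larger sizes. Equation~(\ref{static}) uses only the orthogonality of $g$ to the collision invariants. With $g=v_xv_y$, the same argument shows that the kinetic shear viscosity also lies between $c$ and $C\Gamma$.

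Several points are not settled here. The bounds fix the crossover scales but not the growth laws beyond them. The expected laws $L^{1/3}$ and $(\ln L)^{1/2}$ lie inside Eqs.~(\ref{tube}) and (\ref{slab}), whose gaps are those of the corresponding resolvent bounds for lattice gases~\cite{LQSY,LRY}. In 3D we prove boundedness as $t\to\infty$, but not the existence of a limit. The constants are too crude for a numerical comparison. Finally, the theorem concerns the equilibrium conductivity, whose agreement with the one measured between thermal walls still rests on simulations~\cite{LHL}.

\end{document}
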